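\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent{\bf Proof.~}}{\qed}

\begin{document}

\title{Optimal Exponents for Shortcutting Graphs of Bounded Diameter\\ with an Application to Hub Labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many shortcuts are needed, in the worst case, to reduce the diameter of a directed graph with $n$ vertices and $m$ edges from $\ell$ to $\beta$. Our upper and lower bounds agree up to a factor of $2^{O(\sqrt{\log n})}$, for all constants $\ell>\beta\geq 2$ and all $n\leq m\leq n^2$. For $\beta=2$ and $\ell=2k$, the answer is $\min\{m\,n^{1-1/k},n^2\}$. This closes a polynomial gap left open by Kopelowitz, Korin and Roditty [2026]. For larger $\beta$, the answer is given by one formula for three hops and by another for four or more. For instance, when $m=n$, going from diameter 5 to diameter 3 takes $n^{7/5-o(1)}$ shortcuts, and $O(n^{7/5})$ always suffice.

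Our upper bound also preserves distances in weighted graphs, and our lower bound also applies to hopsets in undirected unweighted graphs. As an application, we obtain the exponent of the worst-case size of a hub labeling for undirected graphs of diameter $2k$, at every edge density.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The cost of searching a graph, in parallel or in a distributed network, is often governed by the number of edges on the paths to be followed. A standard remedy is to add \emph{shortcuts}, that is, new edges $(u,v)$ such that $v$ was already reachable from $u$. The \emph{diameter} of a directed graph is the largest distance from a vertex to a vertex that it can reach. We study the following question.

\paragraph{The bounded-diameter shortcut problem:}
Given constants $\ell>\beta\geq 2$, find the smallest number $S_\beta(n,m,\ell)$ such that every directed graph with at most $n$ vertices, at most $m$ edges and diameter at most $\ell$ can be given diameter at most $\beta$ by adding that many shortcuts.

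\bigskip

Adding the whole transitive closure shows that $S_\beta(n,m,\ell)\leq n^2$. One expects to do better when the graph is sparse and its diameter is small: such a graph has few vertices of large degree, and few short paths that avoid them. The case $\beta=2$ is of particular interest. There, the middle vertex of a two-edge path serves as a \emph{hub} known to both endpoints, so that a query can be answered by intersecting two lists~\cite{CHKZ}.

Kopelowitz, Korin and Roditty~\cite{KKR} studied the case $\beta=2$ for graphs of diameter $2k$ with $m=O(n^{1+\alpha})$ edges. They obtained bounds that are tight up to subpolynomial factors for $\alpha=1/k$, and for $\alpha=0$ when $k\geq 3$. For $k\geq3$ and $0<\alpha<1/k$, their upper and lower bounds are
\[
O\big(n^{2-1/k+\alpha}\big)\qquad\mbox{and}\qquad n^{2-1/k+\frac{k-1}{k}\alpha-o(1)}.
\]
They left the gap of $n^{\alpha/k+o(1)}$ between the two open~\cite[Section~6.6]{KKR}. We show that their upper bound has the right exponent, and we find the right exponent for every other choice of $\ell$ and $\beta$ as well.

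\subsection{Related work}

\subsubsection{Shortcut sets and hopsets}

Most work on shortcuts places no bound on the diameter of the input, and asks which diameter can be reached with a near-linear budget. Thorup~\cite{Thorup} conjectured that $m$ shortcuts suffice to reach polylogarithmic diameter, and Hesse~\cite{Hesse} refuted this. Stronger lower bounds appear in~\cite{HP,BH}, among other works, and Kogan and Parter~\cite{KP} improved the classical upper bound obtained by sampling. Constant target diameters have been studied under the name of transitive-closure spanners~\cite{BGJRW}.

Our lower bound belongs to a well-established family of constructions. These are layered graphs in which many paths are unique, because their steps are taken from a set in convex position~\cite{Behrend,Hesse}. Combining several such graphs and advancing in them alternately is an idea of Hesse~\cite{Hesse}, also used by Abboud and Bodwin~\cite{AB} and in~\cite{ABP,HP}. The lower bounds of~\cite{KKR} rely on progression-free sets too.

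\subsubsection{Hub labelings}

Hub labelings, also called 2-hop covers, were introduced by Cohen, Halperin, Kaplan and Zwick~\cite{CHKZ}. Kosowski, Uzna\'nski and Zuzic~\cite{KUZ} proved that sparse graphs may require hub labelings of total size $n^2/2^{O(\sqrt{\log n})}$. Sparsity alone therefore gives no polynomial saving, and some further assumption, such as a bound on the diameter, is needed.

\subsection{Our contributions}

Let $n\leq m\leq n^2$. For $p,q\in\{1,2,\dots\}\cup\{\infty\}$, with the convention $1/\infty=0$, let
\[
f(p,q)=\min\Big\{\,m^{\frac{1}{1+1/p+1/q}},\;\; n^{\frac{1}{1+1/p}},\;\; n^{\frac{1}{1+1/q}},\;\; \frac{n^2}{m}\,\Big\}.
\]
We define a number $B=B_\beta(n,m,\ell)$ as follows.
\begin{itemize}
\item If $\beta=2$, then $B=f(p,\infty)$, where $p=\lfloor(\ell-1)/2\rfloor$.
\item If $\beta=3$, then $B$ is the maximum of $\min\{f(p,\infty),f(q,q')\}$ over all positive integers $p,q,q'$ with $p+q+q'\leq\ell-1$.
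\item If $\beta\geq4$, then $B=f(p,q)$, where $q=\lfloor(\ell+1)/\beta\rfloor$, and where $p=q$ if $\beta q\leq\ell-1$, and $p=q-1$ otherwise.
\end{itemize}
Since $\ell>\beta$, we have $p\geq 1$ in all cases. Our main result is that
\[
\frac{mB}{2^{O(\sqrt{\log n})}}\;\leq\;S_\beta(n,m,\ell)\;\leq\;(\ell+4)\,mB.
\]
For $\beta=2$ and $\ell\in\{2k-1,2k\}$, we have $mB=\min\{m\,n^{1-1/k},n^2\}$. Thus the gap in~\cite{KKR} is closed, and already by graphs of diameter $2k-1$. Table~\ref{tab} lists the exponents for $m=n$.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|cccccccc}
 & $\ell=3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$\\ \hline
$\beta=2$ & $3/2$ & $3/2$ & $5/3$ & $5/3$ & $7/4$ & $7/4$ & $9/5$ & $9/5$\\
$\beta=3$ & & $4/3$ & $7/5$ & $3/2$ & $3/2$ & $17/11$ & $8/5$ & $31/19$\\
$\beta=4$ & & & $4/3$ & $4/3$ & $7/5$ & $7/5$ & $3/2$ & $3/2$\\
$\beta=5$ & & & & $4/3$ & $4/3$ & $4/3$ & $7/5$ & $7/5$
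\end{tabular}
\caption{The exponent $e$ such that $S_\beta(n,n,\ell)=n^{e+o(1)}$.}
\label{tab}
\end{center}
\end{table}

The upper bound refines the familiar split into vertices of high and low degree: it puts thresholds on \emph{products} of degrees. The lower bound uses layers of unequal sizes and coordinates of unequal ranges, tuned to the degree sequences on which that upper bound is tight. We also show that $m\,n^{1-1/k}$ is, up to the same subpolynomial factor, the worst-case size of a hub labeling of an undirected graph of diameter $2k$ with $m\leq n^{1+1/k}$ edges.

\subsection{Outline}

Section~\ref{sec:prelim} collects definitions and two elementary facts. The upper bound is proved in Section~\ref{sec:upper}, and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:hub} deals with undirected graphs and hub labelings. Section~\ref{sec:further} states what remains open.

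\section{Preliminaries}\label{sec:prelim}

Logarithms are in base 2, and $[R]$ denotes $\{1,\dots,\lceil R\rceil\}$. The integers $\ell>\beta\geq2$ are fixed, and hidden constants may depend on $\ell$. We always assume that $n\leq m\leq n^2$, and we write $B$ for $B_\beta(n,m,\ell)$. Note that $1\leq B\leq n$. Changing $n$ and $m$ by constant factors changes $B$ by at most a constant factor.

\subsection{Hopsets}

Let $G$ be a graph with non-negative edge lengths. An \emph{$(\ell,\beta)$-hopset} of $G$ is a set $H$ of shortcuts $(u,v)$, each having as its length the distance from $u$ to $v$ in $G$, with the following property. For every path of $G$ with at most $\ell$ edges, the graph $G\cup H$ has a path with the same endpoints, at most $\beta$ edges, and no greater length. If $G$ is unweighted and has diameter at most $\ell$, then $G\cup H$ joins every reachable pair by at most $\beta$ edges. Hence upper bounds on hopsets are upper bounds on $S_\beta(n,m,\ell)$.

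\subsection{The function $f$}

The function $f$ is symmetric, and non-decreasing in each argument. Let
\[
g(p)=\max\{B^{1/p},\,m/n\}.
\]
This function is non-increasing, and $g(\infty)=m/n\geq1$.

\begin{fact}\label{fact:f}~
\begin{enumerate}
\item We have $g(p)g(q)\leq m/B$ if and only if $B\leq f(p,q)$. The same holds with both inequalities strict.
\item If $a,b,p,q$ are positive integers with $q-p\in\{0,1\}$ and $a+b\leq p+q$, then $f(a,b)\leq f(p,q)$.
\end{enumerate}
\end{fact}

\begin{proof}
The product $g(p)g(q)$ is the largest of four numbers. Comparing each of them with $m/B$ gives the conditions $B^{1+1/p+1/q}\leq m$, $B^{1+1/p}\leq n$, $B^{1+1/q}\leq n$ and $B\leq n^2/m$. This proves the first item. In the second item, the hypotheses imply that $\min\{a,b\}\leq p$ and that $1/a+1/b\geq 1/p+1/q$.
\end{proof}

\subsection{Sets without averages}

The next fact is Behrend's construction~\cite{Behrend}, in its usual form for averages of several terms. We recall the proof.

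\begin{fact}\label{fact:behrend}
For every $R\geq1$ there is a non-empty set $A\subseteq[R]$ of size at least $R/2^{O(1+\sqrt{\log R})}$ with the following property. If $a,a_1,\dots,a_j\in A$, where $1\leq j\leq\ell$, and $a_1+\dots+a_j=ja$, then $a_1=\dots=a_j=a$.
\end{fact}

\begin{proof}
For bounded $R$, take $A=\{1\}$. For large $R$, let $s=\lceil\sqrt{\log R}\rceil$ and $b=\lfloor R^{1/s}/\ell\rfloor\geq1$. Some sphere centered at the origin contains at least $b^s/(sb^2)=R/2^{O(\sqrt{\log R})}$ vectors of $\{0,\dots,b-1\}^s$. Let $A$ consist of the numbers $1+\sum_{i=0}^{s-1}z_i(\ell b)^i$, for these vectors $z$. Adding at most $\ell$ such vectors creates no carry in base $\ell b$. Hence $a_1+\dots+a_j=ja$ expresses a point of the sphere as an average of points of the sphere. By strict convexity, all these points coincide.
\end{proof}

\section{The upper bound}\label{sec:upper}

\subsection{Informal description}

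With a budget of about $mB$ shortcuts, we can afford two kinds of pairs. The first kind consists of pairs whose degrees have a large product. The second consists of the endpoints of paths whose interior degrees have a small product.

Try to traverse a path greedily with shortcuts of the second kind. Each time a step has to stop, we have found a block of consecutive vertices whose degrees have a large product. If the block is short, one of its vertices has a very large degree. Two short blocks that are far apart thus provide a shortcut of the first kind. So a path that resists both kinds must contain long blocks, and $B$ is chosen so that these blocks do not fit in a path with $\ell$ edges.

\subsection{The shortcut set}

Let $G$ be a directed graph with at most $n$ vertices, at most $m$ edges, and non-negative lengths. Define the \emph{weight} of a vertex $v$ as
\[
w(v)=\mbox{outdeg}(v)+m/n.
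\]
All weights are at least $m/n\geq1$, and their sum is at most $2m$. A pair $(u,v)$ is \emph{heavy} if $v$ is reachable from $u$ and $w(u)w(v)\geq m/B$. A path with at most $\ell$ edges is \emph{light} if the product of the weights of its interior vertices is at most $B$. Single edges are light, and so are subpaths of light paths.

Let $H$ consist of all heavy pairs, and of the pairs of endpoints of all light paths with at least one edge.

\begin{lemma}\label{lem:size}
$|H|\leq(\ell+4)\,mB$.
\end{lemma}

\begin{proof}
The number of heavy pairs is at most $\frac{B}{m}\sum_{u,v}w(u)w(v)\leq4mB$.

Now fix an edge $e$ and an integer $1\leq j\leq\ell$. Consider the random walk that starts with $e$ and then follows uniformly chosen outgoing edges, until it has $j$ edges or gets stuck. It traces any given light path with $j$ edges and first edge $e$ with probability at least $1/B$. So there are at most $B$ such paths, and at most $\ell mB$ over all $e$ and $j$.
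\end{proof}

\subsection{The number of hops}

\begin{lemma}\label{lem:hops}
$H$ is an $(\ell,\beta)$-hopset of $G$.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_L$ be a path with $1\leq L\leq\ell$. A \emph{hop} is a move from an index $i$ to an index $j>i$ such that $(v_i,v_j)\in H$. A shortcut is no longer than the subpath that it replaces, so it suffices to go from $0$ to $L$ in at most $\beta$ hops. Assume that this is impossible.

Let $i_0=0$, and let $i_r$ be the largest index such that the subpath from $i_{r-1}$ to $i_r$ is light. Symmetrically, let $j_0=L$, and let $j_r$ be the smallest index such that the subpath from $j_r$ to $j_{r-1}$ is light. Every index up to $i_r$ can be reached from $0$ in at most $r$ hops, and every index from $j_r$ onward can reach $L$ in at most $r$ hops. Our assumption therefore gives
\begin{equation}\label{eq:order}
i_r<j_s\qquad\mbox{whenever } r+s\leq\beta.
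\end{equation}
In particular, $i_r<L$ and $j_r>0$ for all $r\leq\beta$. For $1\leq r\leq\beta$, define the non-empty blocks
\[
F_r=\{i_{r-1}+1,\dots,i_r\}\qquad\mbox{and}\qquad K_r=\{j_r,\dots,j_{r-1}-1\},
\]
and let $a_r=|F_r|$ and $b_r=|K_r|$. By Equation~\ref{eq:order}, for every $0\leq r\leq\beta$,
\begin{equation}\label{eq:length}
(a_1+\dots+a_r)+(b_1+\dots+b_{\beta-r})\;=\;i_r+L-j_{\beta-r}\;\leq\;\ell-1.
\end{equation}

The subpath from $i_{r-1}$ to $i_r+1$ is not light, and its interior is $F_r$. Hence the weights in $F_r$ have product larger than $B$, and one of them is at least $g(a_r)$. Likewise, some weight in $K_r$ is at least $g(b_r)$. Both conclusions extend to $r=0$ if we set $F_0=\{0\}$, $K_0=\{L\}$ and $a_0=b_0=\infty$.

Let $r+s\leq\beta-1$, and take indices $i\in F_r$ and $j\in K_s$ of largest weight. We have $i<j$ by Equation~\ref{eq:order}. The pair $(v_i,v_j)$ is not heavy, since otherwise $r+1+s$ hops would lead from $0$ to $L$. Thus $g(a_r)g(b_s)<m/B$, and Fact~\ref{fact:f} yields
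\begin{equation}\label{eq:pairs}
f(a_r,b_s)>B\qquad\mbox{whenever } r+s\leq\beta-1.
\end{equation}
We now derive a contradiction in each case of the definition of $B$.

\medskip
\noindent $\bullet$ {\bf Two hops.} We have $a_1+b_1\leq\ell-1$, so one of $a_1$ and $b_1$ is at most $\lfloor(\ell-1)/2\rfloor$. Then $f(a_1,\infty)\leq B$ or $f(\infty,b_1)\leq B$, contrary to Equation~\ref{eq:pairs}.

\medskip
\noindent $\bullet$ {\bf Three hops.} We have $a_2+a_1+b_1\leq\ell-1$, while $f(a_2,\infty)>B$ and $f(a_1,b_1)>B$. This contradicts the definition of $B$ as a maximum.

\medskip
\noindent $\bullet$ {\bf Four or more hops.} Let $p$ and $q$ be as in the definition of $B$, and let $\sigma=p+q+1$. By Equation~\ref{eq:pairs} and the second item of Fact~\ref{fact:f},
\begin{equation}\label{eq:sigma}
a_r+b_s\geq\sigma\qquad\mbox{whenever } r,s\geq1\mbox{ and } r+s\leq\beta-1.
\end{equation}
Let $r$ be the smallest index in $\{2,\dots,\beta-2\}$ with $a_r<\sigma/2$, and let $r=\beta-2$ if there is none. Then $a_t\geq\sigma/2$ for $2\leq t<r$. Also, $b_t\geq\sigma/2$ for $2\leq t<\beta-r$. Indeed, this follows from Equation~\ref{eq:sigma} if $a_r<\sigma/2$, and the range is empty otherwise. This accounts for $\beta-4$ terms of Equation~\ref{eq:length}. The other four terms satisfy $a_r+b_1\geq\sigma$ and $a_1+b_{\beta-r}\geq\sigma$. Hence
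\[
\ell-1\;\geq\;2\sigma+(\beta-4)\lceil\sigma/2\rceil.
\]
If $p=q$, the right-hand side is $\beta(q+1)-2$, which exceeds $\ell-1$ by the choice of $q$. If $p=q-1$, it is $\beta q$, which exceeds $\ell-1$ by the choice of $p$.
\end{proof}

Lemmas~\ref{lem:size} and~\ref{lem:hops} give the upper bound.

\begin{theorem}\label{thm:upper}
Every directed graph with at most $n$ vertices, at most $m$ edges and non-negative lengths has an $(\ell,\beta)$-hopset of size at most $(\ell+4)\,mB$.
\end{theorem}

Replacing every edge by two opposite arcs gives a bound of $O(mB)$ for undirected graphs.

\section{The lower bound}\label{sec:lower}

\subsection{Informal description}

We build a layered graph with many \emph{critical} paths from the first layer to the last, each of which is the only path between its endpoints. The inner layers are divided into $\beta$ blocks. A route with $\beta$ edges has only $\beta-1$ interior vertices, so one of its edges must jump over a whole block. We arrange that any such jump lies on roughly a $1/(mB)$ fraction of the critical paths, at most.

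\begin{example}
Let $\beta=2$, $\ell=3$ and $m\leq n^{3/2}$. Take $m/n$ disjoint copies of the complete bipartite graph $K_{\sqrt n,\sqrt n}$, numbered by an integer $x$, and directed from left to right. A source has a type $(x,y)$, and points to the $y$th left vertex of copy $x+a$, for each $a$ in a Behrend set $A$. A sink of type $(x',y')$ is reached from the $y'$th right vertex of copy $x'-a$, for each $a\in A$. When $x'=x+2a$ with $a\in A$, there is exactly one path from the source to the sink. The edge budget allows $n^{3/2}/m$ sources and as many sinks of each type. For each of the roughly $m^2/n$ pairs of types with a unique path, either all the sources or all the sinks need a shortcut along that path. Up to subpolynomial factors, this forces $m\sqrt n$ shortcuts.
\end{example}

In general, a vertex is a tuple with two sorts of coordinates. \emph{Core} coordinates exist in all layers and, like $x$ above, advance by elements of a Behrend set. \emph{Side} coordinates exist only in an initial or a final run of layers, and enlarge these layers by duplicating vertices. At each step we advance as much of the core as the edge budget permits, going around it cyclically.

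\subsection{The graph}

\subsubsection{Layers and blocks}

Using the parameters in the definition of $B$, set $p_0=p_{\beta+1}=\infty$ and
\[
(p_1,\dots,p_\beta)=
\begin{cases}
(p,p) & \mbox{if }\beta=2,\\
(q,p,q') & \mbox{if }\beta=3,\\
(p,p,q,\dots,q) & \mbox{if }\beta\geq4.
\end{cases}
\]
For $\beta=3$, we choose a maximizing triple with $p\leq\min\{q,q'\}$. This is possible because $f(q,\infty)$ and $f(q',\infty)$ are at least $f(q,q')$, so that $p$ can be replaced by $\min\{p,q,q'\}$. In all cases:
\begin{itemize}
\item {\bf P1.} The number $L=1+p_1+\dots+p_\beta$ is at most $\ell$.
\item {\bf P2.} The sequence $p_0,\dots,p_{\beta+1}$ is first non-increasing, and then non-decreasing.
\item {\bf P3.} If $|r-s|\geq2$, then $f(p_r,p_s)\geq B$, and hence $g(p_r)g(p_s)\leq m/B$.
\end{itemize}

The graph has layers $V_0,\dots,V_L$. Block $0$ is $\{0\}$ and block $\beta+1$ is $\{L\}$. The indices in between are split into consecutive blocks $1,\dots,\beta$, of sizes $p_1,\dots,p_\beta$. For an index $t$ in block $r$, let $d_t=g(p_r)$. By P2, there is an index $h$ such that
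\[
d_0\leq\dots\leq d_h\geq\dots\geq d_L.
\]
Let $D=d_h$, and note that $D\leq m$. For $1\leq t\leq L$, \emph{step} $t$ leads from $V_{t-1}$ to $V_t$, and we set $e_t=\min\{d_{t-1},d_t\}$. That is, $e_t=d_{t-1}$ for $t\leq h$, and $e_t=d_t$ for $t>h$.

\subsubsection{Coordinates}

Every coordinate has a \emph{size}, which is a real number $R\geq1$.

\paragraph{Side coordinates:}
For each $1\leq t\leq h$ there is a side coordinate of size $d_t/d_{t-1}$, present in layers $0,\dots,t-1$. For each $h<t\leq L$ there is one of size $d_{t-1}/d_t$, present in layers $t,\dots,L$. A side coordinate of size $R$ takes values in $[R]$. The sizes of the side coordinates present in layer $i$ have product $D/d_i$.

\paragraph{Core coordinates:}
Take a circle of length $\log(m/D)$. Lay consecutive half-open arcs $J_1,\dots,J_L$ on it, of lengths $\log e_1,\dots,\log e_L$, wrapping around as often as needed. Their endpoints cut the circle into at most $L+1$ pieces. A piece of length $z$ gives a core coordinate of size $2^z$, which is present in every layer. This coordinate is \emph{active} at step $t$ if the piece is contained in $J_t$. (If $D=m$, there is no core coordinate.)

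The sizes of all core coordinates have product $m/D$. Since the arcs are consecutive, the sizes of the coordinates that are active in at least one of the steps $i+1,\dots,j$ have product
\begin{equation}\label{eq:active}
\min\{m/D,\;e_{i+1}\cdots e_j\}.
\end{equation}
A core coordinate of size $R$ takes values in $\{1,\dots,(L+1)\lceil R\rceil\}$, and comes with a set $A\subseteq[R]$ given by Fact~\ref{fact:behrend}. As $R\leq n^2$, there is a common $\Lambda=2^{O(\sqrt{\log n})}$, with $\Lambda\geq 1$, such that $|A|\geq R/\Lambda$ for every core coordinate.

\subsubsection{Vertices and edges}

The layer $V_t$ has one vertex for each assignment of values to the coordinates present in it. There is an edge from $u\in V_{t-1}$ to $v\in V_t$ if the following conditions hold:
\begin{itemize}
\item $u$ and $v$ agree on every side coordinate present in both layers;
\item $u$ and $v$ agree on every core coordinate that is not active at step $t$;
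\item on every active coordinate, the value of $v$ minus the value of $u$ belongs to that coordinate's set $A$.
\end{itemize}
Call this graph $\Gamma$. It is acyclic, and its diameter is at most $L\leq\ell$.

\begin{lemma}\label{lem:count}
The graph $\Gamma$ has $O(n)$ vertices and $O(m)$ edges.
\end{lemma}

\begin{proof}
There are $O(1)$ coordinates, and a coordinate of size $R$ takes $O(R)$ values. Hence $|V_t|=O(\frac mD\cdot\frac D{d_t})=O(m/d_t)$, which is $O(n)$ since $d_t\geq m/n$.

By Equation~\ref{eq:active}, the increments of the active coordinates at step $t$ can be chosen in $O(e_t)$ ways. If $t\leq h$, every coordinate of $V_t$ is present in $V_{t-1}$, so an edge is determined by its tail and its increments. This gives $O(e_t\,m/d_{t-1})=O(m)$ edges. If $t>h$, an edge is determined by its head and its increments, which gives $O(e_t\,m/d_t)=O(m)$ edges.
\end{proof}

\subsection{The critical paths}

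Choose a value for every side coordinate. For every core coordinate, choose a start $x\in[R]$ and an increment $a\in A$. Let $v_t\in V_t$ be the vertex whose side coordinates have the chosen values, and whose core coordinates have the values $x+aN_t$. Here $N_t$ counts the steps among $1,\dots,t$ at which the coordinate is active. Then $v_0,\dots,v_L$ is a path of $\Gamma$, and we call it \emph{critical}. A \emph{random} critical path is obtained by making all these choices uniformly and independently.

\begin{lemma}\label{lem:unique}
A critical path is the only path of $\Gamma$ between its endpoints.
\end{lemma}

\begin{proof}
Consider any path from $v_0$ to $v_L$. Each side coordinate is present in $V_0$ or in $V_L$, and is constant along the path wherever it is present. So its value is determined. In a core coordinate, the path makes $N_L\leq\ell$ increments, which belong to $A$ and add up to $aN_L$. By Fact~\ref{fact:behrend}, they all equal $a$.
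\end{proof}

\begin{lemma}\label{lem:spread}
Let $u\in V_i$ and $v\in V_j$, where $i<j$, and suppose that a whole block lies strictly between $i$ and $j$. A random critical path contains both $u$ and $v$ with probability at most $\Lambda^{L+1}/(mB)$.
\end{lemma}

\begin{proof}
The coordinates are independent, so we bound the probability of a match in each of them. A side coordinate of size $R$ that is present in layer $i$ or in layer $j$ matches with probability at most $1/R$. The same bound holds for a core coordinate, since for each $a$ at most one $x$ gives the value of $u$. If the core coordinate is active in one of the steps $i+1,\dots,j$, then $u$ and $v$ determine $a$ as well, which gives a further factor of at most $\Lambda/R$. By Equation~\ref{eq:active}, the probability is at most $\Lambda^{L+1}/Z$, where
\[
Z=T\cdot\frac mD\cdot\min\Big\{\frac mD,\;e_{i+1}\cdots e_j\Big\},
\]
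and $T$ is the product of the sizes of the side coordinates present in layer $i$ or in layer $j$.

It remains to show that $Z\geq mB$. Let $W=\prod_{i<t<j}d_t$. If block $r$ lies between $i$ and $j$, then $W\geq g(p_r)^{p_r}\geq B$.

\medskip
\noindent $\bullet$ {\bf The case $i\leq h\leq j$.} The two layers share no side coordinate, so $T=D^2/(d_id_j)$. Moreover, $e_{i+1}\cdots e_j=d_iWd_j/D$. Hence
\[
Z=\min\Big\{\frac{m^2}{d_id_j},\;mW\Big\}.
\]
The block numbers of $i$ and $j$ differ by at least 2, so $d_id_j\leq m/B$ by P3. Thus $Z\geq mB$.

\medskip
\noindent $\bullet$ {\bf The case $j<h$.} Every side coordinate of layer $j$ is present in layer $i$, so $T=D/d_i$. Moreover, $e_{i+1}\cdots e_j=d_iW$. Hence
\[
Z=\min\Big\{\frac{m^2}{d_id_h},\;mW\Big\}.
\]
The block numbers of $i$ and $h$ differ by at least 2, so P3 again gives $Z\geq mB$.

\medskip
The remaining case $h<i$ is symmetric to the last one, with $d_j$ in place of $d_i$.
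\end{proof}

We say that a set $H$ of vertex pairs \emph{serves} a critical path $v_0,\dots,v_L$ if there are indices $0=t_0<\dots<t_s=L$, with $s\leq\beta$, such that each pair $(v_{t_{r-1}},v_{t_r})$ is an edge of $\Gamma$ or belongs to $H$.

\begin{lemma}\label{lem:serve}
If $H$ serves every critical path, then $|H|\geq mB/2^{O(\sqrt{\log n})}$.
\end{lemma}

\begin{proof}
Fix a critical path. The indices $t_1,\dots,t_{s-1}$ miss one of the blocks $1,\dots,\beta$, so this block lies strictly between two consecutive indices $t_{r-1}$ and $t_r$. The corresponding pair is not an edge of $\Gamma$, and therefore belongs to $H$. Thus every critical path contains a pair of $H$ to which Lemma~\ref{lem:spread} applies. A union bound gives $1\leq|H|\cdot\Lambda^{L+1}/(mB)$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Fix integers $\ell>\beta\geq2$. For all sufficiently large $n$ and all $n\leq m\leq n^2$,
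\[
\frac{m\,B_\beta(n,m,\ell)}{2^{O(\sqrt{\log n})}}\;\leq\;S_\beta(n,m,\ell)\;\leq\;(\ell+4)\,m\,B_\beta(n,m,\ell).
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound, let $H$ be a set of shortcuts that gives $\Gamma$ diameter at most $\beta$. The endpoints of a critical path are joined in $\Gamma\cup H$ by a path with at most $\beta$ edges. Replacing its shortcuts by paths of $\Gamma$ must produce the critical path itself, by Lemma~\ref{lem:unique}. So $H$ serves every critical path, and Lemma~\ref{lem:serve} applies.

By Lemma~\ref{lem:count}, the graph $\Gamma$ has at most $Cn$ vertices and $Cm$ edges, for a constant $C\geq 1$. To meet the exact budgets, run the construction with $n'=\lfloor n/C\rfloor$ and $m'=\min\{\lfloor m/C\rfloor,n'^2\}$. These satisfy $n'\leq m'\leq n'^2$, and the bound changes only by a constant factor.
\end{proof}

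\begin{corollary}\label{cor:gap}
Fix $k\geq2$ and $0\leq\alpha\leq1/k$. In the worst case, reducing the diameter of a directed graph with $n$ vertices and $O(n^{1+\alpha})$ edges from $2k$ to $2$ takes $n^{2-1/k+\alpha-o(1)}$ shortcuts. The same holds for initial diameter $2k-1$.
\end{corollary}

\section{Undirected graphs and hub labelings}\label{sec:hub}

Let $\overline\Gamma$ be the undirected unweighted graph underlying $\Gamma$. A walk from $V_0$ to $V_L$ in $\overline\Gamma$ either moves forward at every step, or has length at least $L+2$. By Lemma~\ref{lem:unique}, a critical path is thus the only walk of length less than $L+2$ between its endpoints. Consequently, Lemma~\ref{lem:serve} applies to every $(\ell,\beta)$-hopset of $\overline\Gamma$. It still applies if the hopset is allowed to stretch lengths by any factor smaller than $1+2/\ell$.

For two hops, we can also bound the diameter of the undirected graph itself. A \emph{hub labeling} of a connected undirected graph assigns a set of vertices $X(v)$ to each vertex $v$, so that for all $s$ and $t$, some vertex of $X(s)\cap X(t)$ lies on a shortest path between them. Its \emph{size} is $\sum_v|X(v)|$.

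\begin{theorem}\label{thm:hub}
Fix $k\geq2$, let $n$ be sufficiently large, and let $n\leq m\leq n^{1+1/k}$. Every connected undirected unweighted graph with at most $n$ vertices, at most $m$ edges and diameter at most $2k$ has a hub labeling of size $O(m\,n^{1-1/k})$. For some such graph, every hub labeling has size at least $m\,n^{1-1/k}/2^{O(\sqrt{\log n})}$.
\end{theorem}

\begin{proof}
Take $\beta=2$ and $\ell=2k$, so that $p=k-1$ and $B=n^{1-1/k}$.

For the upper bound, let $H$ be a $(2k,2)$-hopset of size $O(mB)$ for the given graph $G$. Let $X(v)$ consist of $v$ and its neighbors in $G\cup H$. Any two vertices are joined in $G\cup H$ by a shortest path with at most two edges, so this is a hub labeling. Its size is at most $n+2m+2|H|$.

For the lower bound, note that $\overline\Gamma$ has $L=2k-1$. Add a new vertex $z$, and join it to every vertex of $\overline\Gamma$ by a private path with $k$ edges. This adds $O(n)$ vertices and edges. Every vertex is now within distance $k$ of $z$, so the diameter is at most $2k$. A simple path between two old vertices that uses a new vertex has length at least $2k>L$. Hence each critical path is still the unique shortest path between its endpoints, and it must contain a common hub of these endpoints. The pairs $(v,x)$ and $(x,v)$ with $x\in X(v)$ therefore serve every critical path. We conclude by Lemma~\ref{lem:serve}, rescaling $n$ and $m$ as in the proof of Theorem~\ref{thm:main}.
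\end{proof}

\section{Further work}\label{sec:further}

We have determined the exponent of $S_\beta(n,m,\ell)$ for all constants $\ell$ and $\beta$, but not its exact order of growth. A factor of $2^{O(\sqrt{\log n})}$ separates our two bounds, and it comes from the density of the sets in Fact~\ref{fact:behrend}. In particular, we do not resolve the subpolynomial gaps noted in~\cite{KKR} for $m=O(n)$ and $m=O(n^{1+1/k})$.

A second question concerns growing diameters. Theorem~\ref{thm:upper} holds as stated for all $\ell>\beta$, whereas the losses in our lower bound increase with $\ell$. It would be interesting to know how fast $\ell$ may grow with $n$ before the two rules of Section~\ref{sec:upper} can be substantially improved.

\end{document}
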